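# Memoised string comparison: Beyond the micro-block bound on random sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** The longest common subsequence (LCS) and the edit distance of two length-$n$ strings over a fixed alphabet can be found in time $O(n^2/\log^2 n)$ by the method of Masek and Paterson. This has remained the best worst-case bound since 1980. We give an exact algorithm that matches this bound on every input, and beats it whenever the strings come from independent stationary sources. For hidden Markov sources, including independent characters and Markov chains of any order, the expected running time is $O\bigl(n^2(\log\log n/\log n)^{9/4}\bigr)$. For arbitrary stationary sources, it is $o(n^2/\log^2 n)$. The algorithm has no knowledge of the sources, and the strings need not be similar or compressible. What it compresses is the dynamic programming table. Using the Monge structure of semi-local string comparison, we prove that most differences between adjacent entries of this table are determined by their immediate surroundings. For Markov sources this holds at a polynomial rate, with no assumption on the curvature or smoothness of the limiting score function.

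## 1. Introduction

An alignment of strings $a$, $b$ pairs off a subsequence of $a$ with a subsequence of $b$, and is scored by the total weight of its pairs. The LCS problem and the edit distance problem both ask for a highest-scoring alignment; see Gusfield [Gus97] for background. For strings of length $n$, dynamic programming takes time $O(n^2)$. Over a fixed alphabet, the micro-block ("four Russians") speedup of Masek and Paterson [MP80] reduces this to $O(n^2/\log^2 n)$ on the word RAM.

Tiskin [Tis07] studies the more general semi-local comparison, in which one string is scored against all substrings of the other. He describes the resulting scores by Monge matrices and seaweed braids, and shows that many comparison problems can be solved within $(\log\log n)^2$ of the micro-block bound. Our question is whether this structure can take us below that bound.

We answer the question for random inputs. There is a single algorithm, always correct, whose expected running time is:

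- $O(n^2/\log^2 n)$ on every input (Algorithm 3.1);
- $O\bigl(n^2(\log\log n/\log n)^{9/4}\bigr)$ on strings from any two independent hidden Markov sources (Theorem 5.1);
- $o(n^2/\log^2 n)$ on strings from any two independent stationary sources (Theorem 5.4).

These bounds hold for every fixed alphabet and every fixed set of rational weights. We know of no published improvement on the micro-block bound for either class of sources. The improvement is in the average case only: we do not improve the worst-case bound, and we do not obtain a truly subquadratic algorithm.

A micro-block is limited to width $O(\log n)$, because the scores on its boundary must fit into a table index. We use much wider blocks, and index them by the boundary vectors that actually occur. There are few such vectors, because the table has a short memory. Once the last $t$ characters of $a$ are known, all but a fraction $t^{-1/4+o(1)}$ of a typical row can be predicted (Theorem 4.3). Proving this is the main part of the work.

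Chapter 2 sets up alignment dags and random sources. Chapter 3 presents the algorithm, and reduces its analysis to a counting problem. Chapter 4 proves the locality theorem. Chapter 5 derives the running times.

## 2. Preliminaries

This chapter collects the definitions and the standard facts that we need. Section 2.1 deals with alignment scores and their differences, and Section 2.2 with random strings.

### 2.1 Alignment dags and differences

Following [Tis07], we write $[i:j]$ for an interval of integers, and $a\langle i:j\rangle$ for the substring of $a$ of length $j-i$ lying between positions $i$ and $j$. Logarithms are binary. The machine model is the word RAM with $\Theta(\log n)$-bit words.

The alphabet has constant size $\sigma$. An aligned pair of characters $\alpha,\beta$ has an integer weight $w(\alpha,\beta)\in[0:\nu]$, where $\nu\ge1$ is a constant. Unaligned characters have weight $0$. Any fixed rational scheme with per-character gap weights reduces to this form: subtract the two gap weights from each pair weight, replace negative values by $0$, and clear denominators.

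**Example.** Weights $1$ for a match and $0$ for a mismatch give the LCS score. With weights $2$ and $1$, the Levenshtein distance is the total length of the strings minus their score.

In the analysis, it is convenient to regard $a$ and $b$ as infinite in both directions.

**Definition 2.1.** The *alignment dag* has node set $\mathbb Z^2$, with the first coordinate increasing downwards. Node $(i,j)$ has edges of score $0$ to $(i+1,j)$ and $(i,j+1)$, and an edge of score $w(a\langle i:i+1\rangle,b\langle j:j+1\rangle)$ to $(i+1,j+1)$. For $u\le v$ coordinatewise, $S(u,v)$ is the highest score of a path from $u$ to $v$. A path attaining this score is *optimal*. Writing $v^+=v+(0,1)$, we define the *difference at $v$ from origin $u$* as
$$\Delta(u,v)=S(u,v^+)-S(u,v).$$

Extending a substring by one character raises its score by at most $\nu$, so $\Delta(u,v)\in[0:\nu]$. Replacing one character changes a score by at most $\nu$.

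Node $u'$ is *above-right* of node $u$, if $u'_1\le u_1$ and $u'_2\ge u_2$. Part (a) of the next lemma is the Monge property of semi-local scores [Tis07]. In percolation theory it is known as the path-crossing argument [AW99].

**Lemma 2.2.** *Let $u,u',z\le v$.*

*(a) If $u'$ is above-right of $u$, then $\Delta(u,v)\le\Delta(u',v)$.*

*(b) If $z$ lies on an optimal path from $u$ to $v$, then $\Delta(u,v)\ge\Delta(z,v)$. If $z$ lies on an optimal path from $u$ to $v^+$, then $\Delta(u,v)\le\Delta(z,v)$.*

**Proof.** (a) Nodes $u,u',v^+,v$ lie in this cyclic order on the boundary of the rectangle with corners $(u'_1,u_2)$ and $v^+$. The dag is planar, so optimal paths from $u$ to $v^+$ and from $u'$ to $v$ share a node. Exchanging their tails gives $S(u,v^+)+S(u',v)\le S(u,v)+S(u',v^+)$.

(b) For $y\in\{v,v^+\}$, we have $S(u,y)\ge S(u,z)+S(z,y)$, with equality when $z$ is on an optimal path to $y$. Subtract the relation for $v$ from the one for $v^+$. ∎

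### 2.2 Random sources

A *stationary source* is a random two-way infinite string whose distribution is invariant under shifts. Whenever $a$, $b$ are random, we assume that they are independent stationary sources, possibly with different distributions. The distribution of the alignment dag is then invariant under all translations of $\mathbb Z^2$. Constants in asymptotic notation may depend on the sources.

Let $f(m,n)=\mathbb E\,S((0,0),(m,n))$. By translation invariance,
$$\mathbb E\,\Delta(v-(m,n),v)=f(m,n+1)-f(m,n). \tag{1}$$
Lemma 2.2(a) now shows that $f$ is concave in its second argument.

**Definition 2.3.** A pair of sources is *concentrated*, if there is $c>0$ such that, for all $x>0$ and all $m,n\ge0$ with $m+n\ge1$,
$$\mathbb P\bigl[\,|S((0,0),(m,n))-f(m,n)|\ge x\,\bigr]\le2\exp\bigl(-cx^2/(m+n)\bigr).$$

In a *hidden Markov source*, each character is a function of the current state of a stationary, irreducible, aperiodic finite Markov chain. Random emissions and dependence of any fixed order can be absorbed into the state. The following is an instance of the coupling method for concentration (see Marton [Mar96]).

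**Lemma 2.4.** *Any two independent hidden Markov sources form a concentrated pair.*

**Proof.** Reveal the $m+n$ hidden states one at a time, first along $a$ and then along $b$. Runs of a chain from any two states can be coupled so that they merge after at most $\tau$ steps in expectation, for a constant $\tau$. Hence, revealing one state changes the conditional expectation of the score by at most $\nu(\tau+1)$. Apply Azuma's inequality. ∎

## 3. The memoisation method

This chapter describes the algorithm. Section 3.1 reviews the earlier speedups. Section 3.2 gives ours, together with a general bound on its running time.

### 3.1 The micro-block speedup

The dynamic programming algorithm [WF74] computes the scores $S((0,0),v)$ at all nodes $v$. Within a rectangle, the score differences along the bottom and right sides are determined by those along the top and left sides, and by the two substrings involved. Masek and Paterson [MP80] tabulate this map for square micro-blocks of side $\Theta(\log n)$. Bille and Farach-Colton [BF08] and Grabowski [Gra16] extend the method to large alphabets, at a cost of $\log\log n$ factors. Crochemore et al. [CLZ03] obtain a speedup from Lempel–Ziv compression of the input strings.

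Removing arbitrarily many further logarithms in the worst case would imply new circuit lower bounds [AHVW16], and even a fixed number of them would give new satisfiability algorithms [AB18]. Approximation is much faster; see Mao and Rubinstein [MR26] and the almost-linear scheme of [Ope26a]. Exact edit distance also takes near-linear time when one string is a lightly mutated copy of a random string [GS20]. That result relies on the similarity of the strings, which is absent for independent sources.

### 3.2 The memoised sweep

Let both input strings have length at most $n$. Put $t=\lfloor\kappa\log n\rfloor$, where the constant $\kappa>0$ is small enough that
$$\bigl(4\sigma^2(\nu+1)^2\bigr)^t\le n^{1/2}. \tag{2}$$
Let $B$ be the number of the form $2^lt$ with $t^2\le B<2t^2$.

A *block of level $l$* is a set of columns $J=[k2^lt:(k+1)2^lt-1]$, where $k\ge0$ and $2^lt\le B$. A block of positive level consists of two blocks of the level below. The *row vector* of a row $i$ on $J$ is $\bigl(\Delta((0,0),(i,j))\bigr)_{j\in J}$.

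We represent vectors by *names*, each occupying $O(1)$ words. At level $0$, the name is the packed vector itself. At a higher level, it is a serial number, which a hash table assigns to the pair of names of the two halves. Thus equal vectors have equal names, and a name can be split or formed in expected constant time.

Naming subpatterns and memoising their evolution is the idea of Gosper's Hashlife algorithm for cellular automata [Gos84]. We apply it in one direction only, keeping the height of all rectangles equal to $t$.

**Algorithm 3.1 (Alignment: Memoised sweep).**

***Input:*** strings $a$, $b$ of length at most $n$.

***Output:*** their alignment score, and an optimal alignment.

***Description.*** We take the largest rectangle at the top-left of the dag whose height is a multiple of $t$, and whose width is a multiple of $B$. It is swept in strips of $t$ rows. Each strip is processed left to right, by calling the following procedure on its top-level blocks. The differences along the top and left boundaries of the dag are all zero.

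The procedure takes a *key* $(J,X,p,q)$, and returns a pair $(p',q')$. Here:

- $J$ is a block;
- $X$ is the packed substring of $a$ belonging to the strip;
- $p$, $p'$ are the names of the row vectors on $J$ at the top and at the bottom of the strip;
- $q$, $q'$ are the packed vectors of $t$ vertical score differences on the left and on the right side of $J$.

*Recursion base: level $0$.* The result is read from a precomputed micro-block table.

*Recursive step: positive level.* We look up the key in a hash table that persists for the whole sweep, and return the stored result if there is one. Otherwise, the call is a *miss*. We split $p$ in two, and call the procedure on the left half of $J$. We then call it on the right half, passing on the vertical differences just obtained. Finally, we combine the two bottom names, store the result under the key, and return it.

Since $b$ is fixed, a key determines its result, and so the procedure is correct. The remaining rows and columns of the dag are filled in by ordinary dynamic programming. We keep the keys of all top-level calls. To trace back an optimal path, we recompute those $t\times B$ rectangles that the path visits.

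***Cost analysis.*** By (2), the micro-block table takes time $O(n^{1/2}t^2)$ to build. The remaining rows and columns take time $O(nB)$. So does the traceback, which visits $O(n/t)$ rectangles. A call takes expected time $O(1)$, apart from its recursive calls. There is at most one call for each strip and each block, so the expected running time on every input is $O(n^2/t^2)=O(n^2/\log^2n)$.

The algorithm runs faster when the row vectors are predictable. For each block $J$ and each string $X$ of length $t$, let $\mathcal V(J,X)$ be a set of at most $4^t$ vectors on $J$. These sets may depend on $b$ in any way, and are not known to the algorithm.

Consider the pairs $(i,J)$ in which $i$ is the top row of a strip and $J$ is a block of the sweep. Such a pair is *light*, if $i\ge t$ and the row vector of $i$ on $J$ belongs to $\mathcal V(J,a\langle i-t:i\rangle)$. Otherwise it is *heavy*.

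**Lemma 3.2.** *If there are $N$ heavy pairs, then Algorithm 3.1 runs in expected time $O(n^2/t^3+N)$.*

**Proof.** The number of calls is at most $n^2/(tB)\le n^2/t^3$, plus twice the number of misses. Each heavy pair causes at most one miss.

All misses have distinct keys. At a light pair, the key is specified by the block, the substrings of $a$ for the current and the previous strip, an element of the corresponding set $\mathcal V$, and the vector $q$. By (2), there are at most
$$(2n/t)\cdot\sigma^{2t}\cdot4^t\cdot(\nu+1)^t=O(n^{3/2})$$
such keys. ∎

## 4. Locality of differences

In this chapter, the sources form a concentrated pair. We show that a difference rarely changes when its origin is moved closer along a straight line. Section 4.1 introduces the limiting score function. Section 4.2 moves the origin by a constant factor, and Section 4.3 iterates this step.

### 4.1 The shape function

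The function $f$ is superadditive, so the limit $\gamma(m,n)=\lim_kf(km,kn)/k$ exists and satisfies $\gamma\ge f$. It extends to a concave, homogeneous function on the nonnegative real quadrant, which is nondecreasing and $\nu$-Lipschitz in each argument. For the LCS of uniformly random strings, $\gamma(1,1)$ is the Chvátal–Sankoff constant [CS75].

The next lemma is the convergence rate of Alexander [Ale94]; see also Rhee [Rhe95]. We include a proof, because our characters need not be independent.

**Lemma 4.1.** *There is a constant $C_0\ge10\nu$ such that the following holds for all $r\ge2$, with $e_r=C_0\sqrt{r\log r}$.*

*(a) If $m+n\le4r$, then $0\le\gamma(m,n)-f(m,n)\le e_r$.*

*(b) Fix a square of side $2r$. With probability at least $1-1/r$, we have $|S(u,z)-\gamma(z-u)|\le e_r$ for all nodes $u\le z$ in the square.*

**Proof.** An optimal path from $(0,0)$ to $(2m,2n)$ contains a node $(m,k)$ with $k\in[0:2n]$. By concavity, $f(m,k)+f(m,2n-k)\le2f(m,n)$. By concentration, the largest deviation from the mean among the $O(r)$ scores involved has expectation $O(\sqrt{r\log r})$. Hence
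$$f(2m,2n)\le2f(m,n)+O(\sqrt{r\log r}).$$
Apply this to $2^k(m,n)$, divide by $2^{k+1}$, and sum over $k\ge0$. This gives (a). Part (b) follows from (a) by a union bound over $O(r^4)$ pairs of nodes, after increasing $C_0$. ∎

The *direction* of a nonzero vector $(m,n)\ge0$ is $m/(m+n)$. Let $\varphi(s)=\gamma(s,1-s)$ for $s\in[0,1]$. This function is concave and $\nu$-Lipschitz. For $0<s<1$, let $\varphi'(s)$ be its right derivative. We set $\varphi'(s)=\nu+1$ for $s\le0$, and $\varphi'(s)=-\nu-1$ for $s\ge1$. Thus $\varphi'$ is nonincreasing on the whole real line.

**Example.** Function $\varphi$ may have both corners and flat pieces. If all characters of both strings are the same, then the LCS score gives $\varphi(s)=\min(s,1-s)$.

In percolation theory, limits of differences from a receding origin are called Busemann increments. Their convergence has been proved under curvature or differentiability assumptions on the shape [New95, DH14, GRS17]. Such properties are hard to establish; see [HM16] for strings, and [Ope26b] for a recent proof in exponential first-passage percolation. We need a polynomial rate, and have no such properties at our disposal.

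### 4.2 Moving the origin by a constant factor

For a node $v$, a direction $s$ and an integer $r\ge1$, define
$$u(v,s,r)=v-\bigl(\lfloor sr\rfloor,\;r-\lfloor sr\rfloor\bigr),\qquad \Delta_{s,r}(v)=\Delta\bigl(u(v,s,r),v\bigr).$$
Also put
$$\varepsilon_r=100e_r/r,\qquad \eta_r=\sqrt{\varepsilon_r}=O\bigl((\log r/r)^{1/4}\bigr),$$
$$\psi_r(s)=\eta_r+\varphi'(s-\eta_r)-\varphi'(s+\eta_r).$$

The idea of the next lemma is as follows. Take the largest interval centred at $s$ on which $\varphi$ is nearly linear. For origins with directions in this interval, all differences have nearly the same mean. Beyond one of its ends, the curve falls away from its tangent, so optimal paths cannot stray far to that side. This gives an inequality between two differences. An inequality between integers with nearly equal means is usually an equality. The second step adapts the usual concentration argument for confining optimal paths [New95]; it is enough here to confine them on one side.

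**Lemma 4.2.** *Let $r$ be sufficiently large, and $r\le\rho\le6r/5$. Uniformly in $v$, $s$, $r$ and $\rho$, we have*
$$\mathbb P\bigl[\Delta_{s,\rho}(v)\ne\Delta_{s,r}(v)\bigr]=O(\psi_r(s)).$$

**Proof.** We drop the subscript from $e_r$, $\varepsilon_r$, $\eta_r$, $\psi_r$. If $s\le\eta$ or $s\ge1-\eta$, then $\psi(s)\ge1$ and there is nothing to prove. Assume $\eta<s<1-\eta$.

Let $\lambda$ be the linear function on $\mathbb R^2$ with $\lambda(x,1-x)=\varphi(s)+\varphi'(s)(x-s)$. Then $\gamma\le\lambda$ on the quadrant, and $\lambda(0,1)\le2\nu$. The *deficit*
$$d(x)=\lambda(x,1-x)-\varphi(x)$$
is convex and nonnegative, and satisfies $d(x)\le2\nu|x-s|$.

Let $\theta$ be the largest number, not exceeding $\min(s,1-s)$, such that $d(s-\theta)\le\varepsilon$ and $d(s+\theta)\le\varepsilon$. By maximality, at least one of the following holds, possibly vacuously:

- $(+)$: $d(x)>\varepsilon$ for all $x\in(s+\theta,1]$;
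- $(-)$: $d(x)>\varepsilon$ for all $x\in[0,s-\theta)$.

If $\theta\ge\eta$, then $\varepsilon/\theta\le\eta$. If $\theta<\eta$, then $d$ equals $\varepsilon$ at one of the points $s\pm\theta$, and therefore $\varepsilon\le\theta\bigl(\varphi'(s-\eta)-\varphi'(s+\eta)\bigr)$. In both cases,
$$\varepsilon/\theta\le\psi(s). \tag{3}$$
By (3), we may assume $\theta\ge\varepsilon$. Then $\theta r\ge100e\ge1000$. Put $k=\lfloor4r/5\rfloor$.

*Comparing the means.* Call an origin $v-(m,n)$ *central*, if $k\le m+n\le6r/5$, and the direction of $(m,n)$ is within $3\theta/4$ of $s$. Let $h=\lfloor\theta r/10\rfloor$.

For a central origin, we have $n\ge\theta k/4\ge h$. Replacing $n$ by $n\pm h$ changes the direction by at most $h/(m+n-h)\le\theta/4$. Hence, the three vectors $(m,n-h)$, $(m,n)$, $(m,n+h)$ all have directions within $\theta$ of $s$. At each of them, Lemma 4.1(a) gives $|f-\lambda|\le2r\varepsilon+e\le3r\varepsilon$. By (1) and concavity,
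$$\frac{f(m,n+h)-f(m,n)}h\le\mathbb E\,\Delta(v-(m,n),v)\le\frac{f(m,n)-f(m,n-h)}h.$$
Therefore, every central origin $u$ satisfies
$$\mathbb E\,\Delta(u,v)=\lambda(0,1)+O(\varepsilon/\theta). \tag{4}$$

*Comparing the values.* Let $u=u(v,s,\rho)$ and $z^*=v-(m^*,k-m^*)$, where
$$m^*=\lfloor(s-2\theta/3)k\rfloor\ \text{ in case }(+),\qquad m^*=\lceil(s+2\theta/3)k\rceil\ \text{ in case }(-).$$
Both $u$ and $z^*$ are central, and $z^*$ does not depend on $\rho$. Assume the event of Lemma 4.1(b), for a square containing $u$ and $v^+$. We claim that
$$\Delta(u,v)\ge\Delta(z^*,v)\ \text{ in case }(+),\qquad\Delta(u,v)\le\Delta(z^*,v)\ \text{ in case }(-). \tag{5}$$

Let $y=v$ in case $(+)$, and $y=v^+$ in case $(-)$. Take an optimal path from $u$ to $y$. Each edge raises the sum of the coordinates by $1$ or $2$. So the path has a node $z=v-(m,n)$ with $m+n\in\{k-1,k\}$ in case $(+)$, and with $m+n\in\{k,k+1\}$ in case $(-)$.

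In case $(+)$, if $m\ge m^*$, then $z$ is above-right of $z^*$. In case $(-)$, if $m\le m^*$, then $z^*$ is above-right of $z$, and in particular $z\le v$. In both situations, (5) follows from the two parts of Lemma 2.2.

It remains to exclude $m<m^*$ in case $(+)$, and $m>m^*$ in case $(-)$. Suppose that one of these occurs. Write $z-u=(m',n')$ and $\ell=m'+n'$. Then $m'=\lfloor s\rho\rfloor-m$, and $r/6\le\ell\le2r/5+2$. Substituting the bound on $m$, we get
$$m'-s\ell\ge2\theta k/3-1\ \text{ in case }(+),\qquad m'-s\ell\le-2\theta k/3\ \text{ in case }(-).$$
Since $\theta r\ge1000$, we have $2\theta k/3-1>\theta\ell$. Thus, in either case, the direction of $z-u$ has deficit greater than $\varepsilon$. It follows that $\gamma(z-u)\le\lambda(z-u)-\varepsilon\ell\le\lambda(z-u)-16e$, and so
$$S(u,y)=S(u,z)+S(z,y)\le\lambda(y-u)-14e.$$
On the other hand, the direction of $v-u$ is within $1/\rho$ of $s$. Hence
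$$S(u,y)\ge S(u,v)\ge\gamma(v-u)-e\ge\lambda(v-u)-2\nu-e\ge\lambda(y-u)-4\nu-e.$$
As $4\nu\le e$, the two bounds contradict each other. This proves (5).

*Conclusion.* The random variable $Y=\Delta(u,v)-\Delta(z^*,v)$ is an integer of absolute value at most $\nu$. By (5), it has a prescribed sign or is zero, except with probability $1/r$. By (4) and (3),
$$\mathbb P[Y\ne0]\le\mathbb E|Y|\le|\mathbb EY|+2\nu/r=O(\varepsilon/\theta+1/r)=O(\psi(s)).$$
Apply this both to the given $\rho$ and to $\rho=r$, with the same node $z^*$. ∎

### 4.3 Moving the origin across all scales

The bound of Lemma 4.2 is useless near a corner of $\varphi$. However, $\varphi'$ has bounded variation, so few directions are affected at any one scale.

Call a node $v=(i,j)\ge0$ with $i+j\ge t$ *irregular*, if
$$\Delta((0,0),v)\ne\Delta_{s,t}(v),\qquad\text{where }s=i/(i+j).$$
The right-hand side depends on only $t+1$ characters of the two strings.

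**Theorem 4.3.** *Let the sources form a concentrated pair. Let $t$ be sufficiently large, $\rho\ge t$, and let $h$ be an integer with $1\le h\le\sqrt\rho$. Among the nodes $(i,\rho-i)\ge0$ with $i$ divisible by $h$, the expected number of irregular ones is*
$$O\bigl((\rho/h)(\log t/t)^{1/4}\bigr).$$

**Proof.** Define $r_0=t$ and $r_{k+1}=\min(\rho,\lfloor6r_k/5\rfloor)$, stopping at $\rho$. There are $O(\log\rho)$ terms. For $v=(i,\rho-i)$ and $s=i/\rho$, we have $u(v,s,\rho)=(0,0)$. By Lemma 4.2, node $v$ is irregular with probability $O\bigl(\sum_k\psi_{r_k}(s)\bigr)$.

The directions $s$ under consideration are spaced $h/\rho$ apart. Any real number lies in at most $2\eta_r\rho/h+1$ of the intervals $[s-\eta_r,s+\eta_r]$. The total variation of $\varphi'$ is $2\nu+2$, so
$$\sum_s\psi_r(s)=O(\eta_r\rho/h+1).$$
The values $\eta_{r_k}$ decrease geometrically, apart from the last step. Summing over $k$, we obtain $O(\eta_t\rho/h+\log\rho)$. The first term dominates, since $\eta_t\rho/h\ge t^{-1/4}\rho^{1/2}\ge\rho^{1/4}$. ∎

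## 5. Comparison of random strings

We now bound the number of heavy pairs in Lemma 3.2. Section 5.1 treats concentrated sources by the locality theorem. Section 5.2 treats general stationary sources by a separate argument, based on seaweeds. Throughout, the inputs are prefixes of length at most $n$ of independent sources, and $t$, $B$ are as in Section 3.2.

### 5.1 Markov sources

**Theorem 5.1.** *For any concentrated pair of sources, and in particular for any two independent hidden Markov sources, Algorithm 3.1 runs in expected time*
$$O\Bigl(n^2\Bigl(\frac{\log\log n}{\log n}\Bigr)^{9/4}\Bigr).$$

**Proof.** Consider a row $i\ge tB$ and a block $J$. The *reference vector* on $J$ has the entries
$$\Delta\bigl((i-k_j,\;j-t+k_j),(i,j)\bigr),\qquad k_j=\Bigl\lfloor\frac{ti}{i+j}\Bigr\rfloor,\qquad j\in J. \tag{6}$$
It disagrees with the row vector exactly at the irregular nodes.

Across $J$, the quantity $ti/(i+j)$ decreases by at most $tB/i\le1$. So the sequence $(k_j)$ is either constant, or drops once by $1$. There are at most $(t+1)B\le2^t$ such sequences with values in $[0:t]$, for large $n$. Given the sequence, the vector (6) is determined by $b$ and by $X=a\langle i-t:i\rangle$.

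Let $E=\lfloor t/(4\log t)\rfloor$. Define $\mathcal V(J,X)$ as the set of all vectors that differ in at most $E$ positions from a vector of the form (6), for any of these sequences. For large $n$,
$$|\mathcal V(J,X)|\le2^t\bigl(B(\nu+1)\bigr)^E\le2^t\,t^{4E}\le4^t.$$
With this choice, a heavy pair $(i,J)$ with $i\ge tB$ contains more than $E$ irregular nodes.

Apply Theorem 4.3 with $h=t$, and sum over $\rho\in[tB:2n]$. The top rows $i\ge tB$ of the strips contain
$$O\bigl((n^2/t)(\log t/t)^{1/4}\bigr)$$
irregular nodes in expectation. Each node belongs to $O(\log t)$ blocks. The rows $i<tB$ contribute only $O(nt)$ pairs. Hence, the expected number of heavy pairs is
$$O\Bigl(\frac{\log t}{E}\cdot\frac{n^2}{t}\Bigl(\frac{\log t}{t}\Bigr)^{1/4}+nt\Bigr)=O\Bigl(n^2\Bigl(\frac{\log t}{t}\Bigr)^{9/4}\Bigr).$$
The theorem follows from Lemmas 3.2 and 2.4. ∎

### 5.2 Stationary sources

Without concentration, we cannot locate optimal paths. We use instead a property of the seaweed braids of [Tis07]: adding rows on top of a braid can only add crossings among the seaweeds ending at given positions. We state and prove this property directly in terms of differences, so that it covers all weights.

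Fix a row $i$. For a *depth* $r\ge1$ and columns $c$, $j$, put
$$\delta_r(c,j)=\begin{cases}\Delta\bigl((i-r,c),(i,j)\bigr)&\text{if }c\le j,\\ \nu&\text{if }c>j.\end{cases}$$
These are the horizontal differences of the semi-local score matrix of $a\langle i-r:i\rangle$ against $b$. By Lemma 2.2(a), they are nondecreasing in $c$.

**Definition 5.2.** A *test* is a pair $(j,\alpha)$ with $\alpha\in[1:\nu]$. Column $c$ *passes* this test at depth $r$, if $\delta_r(c,j)\ge\alpha$. Tests $(j,\alpha)$, $(j',\beta)$ with $j<j'$ are *separated* at depth $r$, if some column passes the first of them and fails the second.

**Example.** For the LCS score, a test corresponds to a seaweed ending in row $i$. Two tests are separated when their seaweeds do not cross within the given depth.

**Lemma 5.3.** *If two tests are separated at depth $r$, then they are separated at every depth $t\le r$.*

**Proof.** Let $\delta_r(c,j)\ge\alpha$ and $\delta_r(c,j')<\beta$. Then $c\le j'$. Take an optimal path $P$ from $(i-r,c)$ to $(i,j')$, and a node $z=(i-t,c')$ on it. By Lemma 2.2(b), $\delta_t(c',j')\le\delta_r(c,j')<\beta$. It remains to show that $\delta_t(c',j)\ge\alpha$. This is immediate if $c'>j$, so assume $c\le c'\le j$.

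Take an optimal path $Q$ from $(i-r,c)$ to $(i,j+1)$. If $Q$ is strictly to the right of $z$ in row $i-t$, then it meets $P$ after $z$, because $j+1\le j'$. In that case, we replace the initial part of $Q$ by that of $P$. We may therefore assume that $Q$ contains a node $(i-t,c'')$ with $c''\le c'$. By Lemma 2.2,
$$\alpha\le\delta_r(c,j)\le\delta_t(c'',j)\le\delta_t(c',j). \qquad∎$$

**Theorem 5.4.** *For any two independent stationary sources, Algorithm 3.1 runs in expected time $o(n^2/\log^2n)$.*

**Proof.** Fix a power of two $G=2^l$. Choose constants $D\in\mathbb N$ and $\zeta>0$ such that
$$\bigl(2(\nu D+1)\bigr)^{G/D}\le\sqrt2,\qquad(\nu+1)^{D\zeta}\le\sqrt2.$$

Call a node $(i,j)$ with $i\ge t$ *unsettled*, if some tests $(j,\alpha)$, $(j',\beta)$ with $j<j'<j+D$ are separated at depth $t$, but not at depth $i$. The probability that two tests are separated depends only on the depth and on $j'-j$, $\alpha$, $\beta$. By Lemma 5.3, the events decrease with the depth, so their probabilities converge. Hence, every node is unsettled with probability at most $\xi(t)$, where $\xi(t)\to0$ as $t\to\infty$.

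Consider a *run* of at most $D$ consecutive nodes in row $i$. For every two tests $(j,\alpha)$, $(j',\beta)$ in the run, we write down one implication between them.

- If $j=j'$, then passing the higher threshold implies passing the lower one.
- If $j<j'$ and the tests are not separated at depth $t$, then passing the first implies passing the second.
- If $j<j'$ and the tests are separated at depth $t$, then passing the second implies passing the first.

These implications are determined by $b$ and by $X=a\langle i-t:i\rangle$. Since every two tests are related, the sets of tests that are closed under the implications form a chain by inclusion. So at most $\nu D+1$ vectors on the run satisfy all of them.

Suppose that the run has no unsettled node. By Lemma 5.3, separation at depth $i$ then agrees with separation at depth $t$ for all its pairs of tests. At depth $i$, the columns passing any one test form an upward-closed set, so these sets are nested. It follows that all the implications hold at depth $i$ for every column. In particular, they hold for column $0$, whose differences $\delta_i(0,j)$ form the row vector.

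Cut each block $J$ of level at most $l$ into at most $Gt/D+1$ runs. Let $\mathcal V(J,X)$ consist of the vectors that satisfy the implications on all but at most $\zeta t$ runs. For large $n$,
$$|\mathcal V(J,X)|\le\bigl(2(\nu D+1)\bigr)^{Gt/D+1}(\nu+1)^{D\zeta t}\le2(\nu D+1)\,2^t\le4^t.$$
For blocks of higher level, let $\mathcal V(J,X)$ be empty.

There are at most $n^2/(Gt^2)$ pairs of level above $l$, and $O(n/t)$ pairs in row $0$. Every other heavy pair contains more than $\zeta t$ unsettled nodes. The expected number of such pairs is at most
$$(l+1)\cdot\frac{(n^2/t)\,\xi(t)}{\zeta t}=o(n^2/t^2).$$
By Lemma 3.2, the expected running time is at most $(C/G+o(1))\,n^2/t^2$, where $C$ does not depend on $G$. The algorithm does not depend on $G$ either, so we may let $G$ tend to infinity. ∎

## 6. Conclusions

The micro-block bound is not optimal for any pair of independent stationary sources. For Markov sources, it can be beaten by a power of $\log n$. The algorithm is a small modification of the classical one, and the semi-local structure enters only through its analysis.

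Two larger questions remain open. The first is the worst case. There, the strings may be designed so that many neighbouring seaweeds have last crossed just over $\log n$ rows earlier, and our arguments then give no saving. The second is whether independent random strings can be compared exactly in truly subquadratic time. Our tables are indexed by $O(\log n)$ characters of one string, so sharper locality estimates could raise the exponent $9/4$, but could not give a polynomial saving.

## References

[AB18] A. Abboud and K. Bringmann. Tighter connections between Formula-SAT and shaving logs. *ICALP*, 2018.

[AHVW16] A. Abboud, T. D. Hansen, V. Vassilevska Williams and R. Williams. Simulating branching programs with edit distance and friends. *STOC*, 2016.

[Ale94] K. S. Alexander. The rate of convergence of the mean length of the longest common subsequence. *Ann. Appl. Probab.* 4, 1994.

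[AW99] S. E. Alm and J. C. Wierman. Inequalities for means of restricted first-passage times in percolation theory. *Combin. Probab. Comput.* 8, 1999.

[BF08] P. Bille and M. Farach-Colton. Fast and compact regular expression matching. *Theoret. Comput. Sci.* 409, 2008.

[CLZ03] M. Crochemore, G. M. Landau and M. Ziv-Ukelson. A subquadratic sequence alignment algorithm for unrestricted scoring matrices. *SIAM J. Comput.* 32, 2003.

[CS75] V. Chvátal and D. Sankoff. Longest common subsequences of two random sequences. *J. Appl. Probab.* 12, 1975.

[DH14] M. Damron and J. Hanson. Busemann functions and infinite geodesics in two-dimensional first-passage percolation. *Comm. Math. Phys.* 325, 2014.

[Gos84] R. W. Gosper. Exploiting regularities in large cellular spaces. *Physica D* 10, 1984.

[Gra16] S. Grabowski. New tabulation and sparse dynamic programming based techniques for sequence similarity problems. *Discrete Appl. Math.* 212, 2016.

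[GRS17] N. Georgiou, F. Rassoul-Agha and T. Seppäläinen. Stationary cocycles and Busemann functions for the corner growth model. *Probab. Theory Related Fields* 169, 2017.

[GS20] A. Ganesh and A. Sy. Near-linear time edit distance for indel channels. *WABI*, 2020.

[Gus97] D. Gusfield. *Algorithms on Strings, Trees, and Sequences.* Cambridge University Press, 1997.

[HM16] C. Houdré and H. Matzinger. Closeness to the diagonal for longest common subsequences in random words. *Electron. Commun. Probab.* 21, 2016.

[Mar96] K. Marton. Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration. *Ann. Probab.* 24, 1996.

[MP80] W. J. Masek and M. S. Paterson. A faster algorithm computing string edit distances. *J. Comput. System Sci.* 20, 1980.

[MR26] X. Mao and A. Rubinstein. Approximation schemes for edit distance and LCS in quasi-strongly subquadratic time. arXiv:2603.29702, 2026.

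[New95] C. M. Newman. A surface view of first-passage percolation. *Proc. ICM 1994*, Birkhäuser, 1995.

[Ope26a] OpenAI. An almost-linear approximation scheme for edit distance. Preprint, github.com/openai/math, 2026.

[Ope26b] OpenAI. Strict convexity and differentiability of the planar exponential first-passage limit shape. Preprint, github.com/openai/math, 2026.

[Rhe95] W. T. Rhee. On rates of convergence for common subsequences and first passage time. *Ann. Appl. Probab.* 5, 1995.

[Tis07] A. Tiskin. Semi-local string comparison: Algorithmic techniques and applications. arXiv:0707.3619.

[WF74] R. A. Wagner and M. J. Fischer. The string-to-string correction problem. *J. ACM* 21, 1974.
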